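\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mul}{\mathbf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\esc}[1]{\langle#1\rangle}
\newcommand{\BM}[1]{\mathcal{M}_{p_1,p_2}^{p}(#1)}
\newcommand{\wBM}[1]{\mathcal{M}_{p_1,p_2}^{p,\infty}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Observation}
\numberwithin{equation}{section}

\begin{document}
\title[The homomorphism theorem for bilinear multipliers]
{A Short Proof of the Homomorphism Theorem for Bilinear Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Rodr\'iguez-L\'opez's homomorphism
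theorem for bilinear multipliers on locally compact Abelian groups. We transfer
all the translates of a symbol at once, and control the truncation error by
Plancherel's theorem in the translation parameter. One argument covers strong and
weak type, with Banach or quasi-Banach target, and it gives the constant $1$ in
every case.
\end{abstract}

\maketitle

\section{Introduction}
A classical theorem of K. de Leeuw \cite{dL} says that a continuous Fourier
multiplier for $L^p(\R^n)$ remains a multiplier when it is restricted to a
subgroup. S. Saeki \cite{Sa} extended this to locally compact Abelian (LCA)
groups, and the homomorphism theorem in R. Edwards and G. Gaudry's book
\cite[Theorem B.2.1]{EG} allows composition with any continuous homomorphism of
dual groups. Bilinear versions have to deal with targets $L^p$ with $p<1$, as the
bilinear Hilbert transform shows \cite{LT}. On Euclidean spaces and tori, where
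dilations are available, such results are due to D. Fan and S. Sato \cite{FS} and
O. Blasco and F. Villarroya \cite{BV}, among others; see also the recent work of
\'A. B\'enyi and T. Oh \cite{BO}. A multilinear restriction theorem for
non-commutative groups, with $p\geq 1$, is proved in \cite{CJKM}.

The bilinear homomorphism theorem for general LCA groups is due to
S. Rodr\'iguez-L\'opez \cite{RL}. His proof approximates the symbol by symbols
with compactly supported integrable kernels, and then applies the transference
theorems of L. Grafakos and G. Weiss \cite{GW}. Most of the work lies in the
approximation. It involves convolving the symbol, and without convexity the norm
of the result is controlled by discretising the convolution and using a bilinear
Marcinkiewicz--Zygmund inequality, at the cost of a constant. The same difficulty
occurs for linear multipliers of weak type $(1,1)$. It was overcome there by
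N. Asmar, E. Berkson and J. Bourgain \cite{ABB} and, on LCA groups, by
J. Raposo \cite{Ra}. For restriction from $\R^n$ to $\mathbb{Z}^n$,
K. Wo\'zniakowski \cite{Wo} gave a direct proof that avoids the loss.

The purpose of this note is to prove the theorem of \cite{RL} without convolving
the symbol. After a harmless multiplication, the kernel is square integrable. If
we run the usual transference argument with such a kernel, we are left with a
truncation error, and we have no control of it for the given symbol. However, all
the translates of the symbol have the same multiplier norm. As a function of the
translation, the error is the Fourier transform of a tail of an $L^2$ function, so
it is small by Plancherel's theorem. Thus almost every translate can be
transferred, and continuity does the rest.

We only average inequalities, never operators, so convexity plays no role and no
constant is lost. The proof uses the theorems of Fubini, Fatou and Plancherel, the
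inequalities of H\"older and Young, and F\o lner sets, whose construction we
include. It needs no vector-valued inequality, duality argument or structure
theory. The approximation theorem \cite[Theorem 2.5]{RL} is bypassed, and we do
not reprove it.

The transference computation (Step 2 below) is that of A. Calder\'on \cite{Ca} and
R. Coifman and G. Weiss \cite{CW}, in the bilinear form of \cite{GW}. Modulated
test functions also appear in \cite{RL}, as the input of the vector-valued
inequality. Passing through almost every translate is familiar from the
restriction of linear multipliers to subspaces of $\R^n$; see \cite{Jo} and
\cite[Theorem 2.5.16]{Gr}. What we add is the use of Plancherel's theorem in the
translation parameter to remove the truncation.

Section \ref{sect:notation} fixes the notation and states the homomorphism theorem
and an averaged form of it. These are proved in Sections \ref{sect:main} and
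\ref{sect:average} respectively. Section \ref{sect:applications}, on which the
proofs do not depend, contains some consequences.

\section{Basic notation and main results}\label{sect:notation}
As in \cite{RL}, the LCA groups $G$ and $\Gamma$ are $\sigma$-compact and
metrisable, and hence so are their duals. We write $\abs{E}$ for the Haar measure
of a set $E$, $\esc{\xi,x}$ for the value of $\xi\in\widehat{G}$ at $x\in G$, and
$\widehat{f}(\xi)=\int_G f(x)\overline{\esc{\xi,x}}\dd x$. Dual groups carry the
Haar measures for which the inversion and Plancherel formulas hold \cite{Ru}. The
space $SL^1(G)$ consists of the $f\in L^1(G)$ with $\widehat f\in
L^1(\widehat G)$, which we identify with bounded continuous functions. Points of
product groups are written $\xi=(\xi_1,\xi_2)$, $y=(y_1,y_2)$, and so on.

We fix exponents
\[
  1\leq p_1,p_2<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},
\]
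and put
$\norm{h}_{p,\infty}=\sup_{\lambda>0}\lambda\,\abs{\{\abs{h}>\lambda\}}^{1/p}$.

\begin{defn}
For a bounded Borel function $\mul$ on $\widehat{G}^2$ and $f_1,f_2\in SL^1(G)$,
let
\begin{equation}\label{eq:B}
  B_\mul(f_1,f_2)(x)=\int_{\widehat G^2}\mul(\xi)\,\widehat{f_1}(\xi_1)
  \widehat{f_2}(\xi_2)\esc{\xi_1+\xi_2,x}\dd\xi .
\end{equation}
We denote by $\norm{\mul}_{\BM{G}}$ the least $N\in[0,\infty]$ such that
$\norm{B_\mul(f_1,f_2)}_p\leq N\norm{f_1}_{p_1}\norm{f_2}_{p_2}$ for all such
$f_1,f_2$, and we write $\mul\in\BM{G}$ if it is finite. Replacing
$\norm{\cdot}_p$ by $\norm{\cdot}_{p,\infty}$ defines $\wBM{G}$.
\end{defn}

From now on $\pi:\widehat G\to\widehat\Gamma$ is a continuous homomorphism, and
$\rho:\Gamma\to G$ is its dual, the continuous homomorphism given by
$\esc{\xi,\rho z}=\esc{\pi\xi,z}$.

\begin{thm}[Homomorphism theorem]\label{thm:main}
Let $\mul$ be a bounded continuous function on $\widehat\Gamma^2$.
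\begin{enumerate}
\item If $\mul\in\BM{\Gamma}$, then $\mul\circ(\pi\otimes\pi)\in\BM{G}$ and
\[
  \norm{\mul\circ(\pi\otimes\pi)}_{\BM{G}}\leq\norm{\mul}_{\BM{\Gamma}}.
\]
\item If $\mul\in\wBM{\Gamma}$, then $\mul\circ(\pi\otimes\pi)\in\wBM{G}$ and
\[
  \norm{\mul\circ(\pi\otimes\pi)}_{\wBM{G}}\leq\norm{\mul}_{\wBM{\Gamma}}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:statement}
This is \cite[Theorem 2.3]{RL}, where both bounds carry a factor
$\mathfrak{c}\geq1$. That factor is $1$ for $p\geq1$ and
$b_{p_1}b_{p_2}/a_p^2$ for $p<1$, with $a_q$ and $b_q$ the best lower and upper
constants in Khintchine's inequality in $L^q$.

In the arXiv version of \cite{RL}, the right-hand side of (1) is misprinted with
the weak norm; the inequality intended is stated at the beginning of Section 4
there. The misprinted one is false. Take $G=\Gamma=\R$, $\pi$ the identity,
$p_1=p_2=2$ and $B_\mul(f_1,f_2)=h*(f_1f_2)$ with
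$h(y)=y^{-1}\chi_{\{\epsilon<\abs{y}<1\}}$. The strong norm is
$2\log(1/\epsilon)$, while the weak norm stays bounded as $\epsilon\to0$.
\end{rem}

We shall deduce Theorem \ref{thm:main} from an averaged statement, in which the
symbol need not be continuous. For $\omega\in\widehat\Gamma^2$ define
\[
  \mul_\omega(\xi)=\mul(\pi\xi_1+\omega_1,\pi\xi_2+\omega_2),
  \qquad \xi\in\widehat G^2 .
\]

\begin{thm}\label{thm:average}
Let $\mul$ be a bounded Borel function on $\widehat\Gamma^2$, let
$\Phi:[0,\infty)\to[0,\infty)$ be lower semicontinuous, and let
$0\leq N<\infty$. Suppose that
\begin{equation}\label{eq:hyp}
  \int_\Gamma\Phi\big(\abs{B_\mul(F_1,F_2)(z)}\big)\dd z
  \leq N^p\norm{F_1}_{p_1}^p\norm{F_2}_{p_2}^p
\end{equation}
for all $F_1,F_2\in SL^1(\Gamma)$. Then, for all $f_1,f_2\in SL^1(G)$ and every
compact set $U\subset\widehat\Gamma^2$,
\begin{equation}\label{eq:concl}
  \int_U\int_G\Phi\big(\abs{B_{\mul_\omega}(f_1,f_2)(x)}\big)\dd x\dd\omega
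  \leq\abs{U}\,N^p\norm{f_1}_{p_1}^p\norm{f_2}_{p_2}^p .
\end{equation}
\end{thm}

The only property of $\Phi$ that we use is the following form of Fatou's lemma,
valid on any measure space:
\begin{equation}\label{eq:fatou}
  h_n\to h\ \text{a.e.}\quad\Longrightarrow\quad
  \int\Phi(\abs{h})\leq\liminf_n\int\Phi(\abs{h_n}).
\end{equation}

\section{Proof of Theorem \ref{thm:average}}\label{sect:average}
We first recall the standard construction of F\o lner sets.

\begin{lem}\label{lem:folner}
For every compact $C\subset\Gamma$ and $\epsilon>0$ there is a compact
$V\subset\Gamma$ with $\abs{V}>0$ and $\abs{V-C}\leq(1+\epsilon)\abs{V}$.
\end{lem}
\begin{proof}
Let $W\supset-C$ be a compact neighbourhood of $0$, and let $W_k=W+\dots+W$, with
$k$ terms. By compactness, $W+W\subset S+W$ for a finite set $S$, with $s$ elements
say. By induction, $W_k$ is covered by the translates of $W$ by sums of $k-1$
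elements of $S$, so $\abs{W_k}\leq k^s\abs{W}$. Hence
$\abs{W_{k+1}}\leq(1+\epsilon)\abs{W_k}$ for some $k$, and we take $V=W_k$.
\end{proof}

Fix $f_1,f_2\in SL^1(G)$ and a compact set $U\subset\widehat\Gamma^2$, and write
\[
  T(x,\omega)=B_{\mul_\omega}(f_1,f_2)(x),\qquad
  c=N^p\norm{f_1}_{p_1}^p\norm{f_2}_{p_2}^p .
\]
In Steps 1--3 we assume in addition that $\mul\in L^1(\widehat\Gamma^2)$, so that
\eqref{eq:B} makes sense for any two integrable functions, and that \eqref{eq:hyp}
holds for all $F_1,F_2\in L^1(\Gamma)\cap L^\infty(\Gamma)$. Step 4 removes these
assumptions.

\medskip\noindent\emph{Step 1: Plancherel's theorem.}
Since $\mul\in L^1\cap L^\infty$, the kernel
$K(y)=\int\mul(\omega)\esc{\omega,y}\dd\omega$ is bounded, continuous and in
$L^2(\Gamma^2)$. By Fubini's theorem,
\begin{equation}\label{eq:kernel}
  B_\mul(F_1,F_2)(z)=\int_{\Gamma^2}K(y)F_1(z-y_1)F_2(z-y_2)\dd y,
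  \qquad F_1,F_2\in L^1(\Gamma).
\end{equation}
For each $x\in G$, the function $T(x,\cdot)$ is an integral of translates of $\mul$
against a finite measure, so it too lies in $L^1\cap L^\infty$. Using
\[
  \int_{\widehat\Gamma^2}\mul_\omega(\xi)\esc{\omega,y}\dd\omega
  =K(y)\esc{\xi_1,-\rho y_1}\esc{\xi_2,-\rho y_2}
\]
and the inversion formula for $f_1$ and $f_2$, we find that its inverse Fourier
transform is
\[
  k_x(y):=\int_{\widehat\Gamma^2}T(x,\omega)\esc{\omega,y}\dd\omega
  =K(y)f_1(x-\rho y_1)f_2(x-\rho y_2).
\]
For a compact set $E\subset\Gamma$, define the truncation
\[
  T_E(x,\omega)=\int_{E\times E}k_x(y)\overline{\esc{\omega,y}}\dd y .
\]
Applying Plancherel's theorem in $\omega$ and integrating in $x$, we obtain
\begin{equation}\label{eq:error}
\begin{split}
  \norm{T-T_E}_{L^2(G\times\widehat\Gamma^2)}^2
  &=\int_G\int_{\Gamma^2\setminus(E\times E)}\abs{k_x(y)}^2\dd y\dd x\\
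  &\leq\norm{f_1}_2^2\norm{f_2}_\infty^2
  \int_{\Gamma^2\setminus(E\times E)}\abs{K(y)}^2\dd y .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 2: transference.}
Let $A\subset\Gamma$ be compact and $\omega\in\widehat\Gamma^2$. For $x\in G$ put
\[
  F_i^x(z)=\chi_A(z)\esc{\omega_i,z}f_i(x+\rho z),\qquad i=1,2 .
\]
These functions are bounded and compactly supported, and
$\int_G\norm{F_i^x}_{p_i}^{p_i}\dd x=\abs{A}\,\norm{f_i}_{p_i}^{p_i}$. By
\eqref{eq:kernel},
\[
  B_\mul(F_1^x,F_2^x)(z)=\esc{\omega_1+\omega_2,z}\,T_{z-A}(x+\rho z,\omega).
\]
We insert this in \eqref{eq:hyp} and integrate in $x$. On the left, the shift by
$\rho z$ disappears by the invariance of Haar measure. On the right, we use
H\"older's inequality with exponents $p_1/p$ and $p_2/p$. The result is
\begin{equation}\label{eq:transfer}
  \int_\Gamma\int_G\Phi\big(\abs{T_{z-A}(x,\omega)}\big)\dd x\dd z
  \leq N^p\int_G\norm{F_1^x}_{p_1}^p\norm{F_2^x}_{p_2}^p\dd x
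  \leq\abs{A}\,c .
\end{equation}

\medskip\noindent\emph{Step 3: removing the truncation.}
Take compact sets $C_n\uparrow\Gamma$. Let $V_n$ be given by Lemma
\ref{lem:folner} for $C_n$ and $\epsilon=1/n$, and put $A_n=V_n-C_n$. We integrate
\eqref{eq:transfer}, with $A=A_n$, over $\omega\in U$, and keep only $z\in V_n$.
Since $\abs{A_n}\leq(1+1/n)\abs{V_n}$, there is a point $z_n\in V_n$ such that
$E_n=z_n-A_n$ satisfies
\[
  \int_U\int_G\Phi\big(\abs{T_{E_n}(x,\omega)}\big)\dd x\dd\omega
  \leq(1+1/n)\abs{U}\,c .
\]
As $z_n\in V_n$, we have $E_n\supset C_n$. So \eqref{eq:error} shows that
$T_{E_n}\to T$ in $L^2(G\times\widehat\Gamma^2)$. A subsequence converges almost
everywhere, and \eqref{eq:fatou} gives \eqref{eq:concl}.

\medskip\noindent\emph{Step 4: general symbols.}
Let $\mul$ be as in the theorem. Take compact neighbourhoods $O_j$ shrinking to
$0$ in $\Gamma$, and let $u_j=\abs{O_j}^{-2}\chi_{O_j}*\chi_{O_j}$. Then
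$\norm{u_j}_1=1$, $\widehat{u_j}\in L^1(\widehat\Gamma)$, and
$\widehat{u_j}\to1$ pointwise. The symbol
$\mul^j(\omega)=\widehat{u_j}(\omega_1)\widehat{u_j}(\omega_2)\mul(\omega)$ is
bounded and integrable. For $F_1,F_2\in L^1\cap L^\infty$ we have
$u_j*F_i\in SL^1(\Gamma)$,
\[
  B_{\mul^j}(F_1,F_2)=B_\mul(u_j*F_1,u_j*F_2),\qquad
  \norm{u_j*F_i}_{p_i}\leq\norm{F_i}_{p_i}.
\]
Thus Steps 1--3 apply to $\mul^j$, with the same $N$. Since $\mul^j\to\mul$
pointwise and boundedly, $B_{(\mul^j)_\omega}(f_1,f_2)(x)\to T(x,\omega)$ for
every $(x,\omega)$. Now \eqref{eq:fatou} gives \eqref{eq:concl} for $\mul$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}
Let $N$ be the norm of $\mul$ on $\Gamma$. In case (1) take $\Phi(t)=t^p$, and in
case (2) take $\Phi=\lambda^p\chi_{(\lambda,\infty)}$ with an arbitrary
$\lambda>0$. These functions are lower semicontinuous, and \eqref{eq:hyp} holds.

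Fix $f_1,f_2\in SL^1(G)$. By \eqref{eq:concl}, every compact neighbourhood of $0$
in $\widehat\Gamma^2$ contains a point $\omega$ with
\begin{equation}\label{eq:good}
  \int_G\Phi\big(\abs{B_{\mul_\omega}(f_1,f_2)(x)}\big)\dd x
  \leq N^p\norm{f_1}_{p_1}^p\norm{f_2}_{p_2}^p .
\end{equation}
Choose a sequence of such points tending to $0$. As $\mul$ is continuous, along
this sequence $\mul_\omega\to\mul_0=\mul\circ(\pi\otimes\pi)$ pointwise and
boundedly. Hence $B_{\mul_\omega}(f_1,f_2)\to B_{\mul_0}(f_1,f_2)$ pointwise, and
by \eqref{eq:fatou} the inequality \eqref{eq:good} holds for $\omega=0$. This
proves (1), and (2) follows on taking the supremum over $\lambda$. \qed

\begin{rem}
The proof works unchanged if $\mul$ is a bounded Borel function that is continuous
at $(\pi\xi_1,\pi\xi_2)$ for almost every $\xi\in\widehat G^2$. It also works for
any number of factors in place of two.
\end{rem}

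\begin{rem}
For $p>1$ one may prefer the norm $\sup_E\abs{E}^{1/p-1}\int_E\abs{h}$ on
$L^{p,\infty}$. This norm is at most $M$ if and only if
$\int(\abs{h}-\lambda)_+\leq\kappa M^p\lambda^{1-p}$ for all $\lambda>0$, where
$\kappa=\sup_{s>0}(s^{1-1/p}-s)$. So the choice
$\Phi(t)=\kappa^{-1}\lambda^{p-1}(t-\lambda)_+$ gives (2) for this norm as well.
\end{rem}

\section{Applications and consequences}\label{sect:applications}

\subsection{Results of de Leeuw type}
Let $H$ be a closed subgroup of $G$. Applying Theorem \ref{thm:main} to the
inclusion $H^\perp\to\widehat G$ and to the quotient map
$\Pi:\widehat G\to\widehat H$, we recover \cite[Theorem 5.1]{RL} without the
factor $\mathfrak c$.

\begin{cor}
For bounded continuous functions $\mul$ on $\widehat G^2$ and $\mathbf{n}$ on
$\widehat H^2$,
\begin{align*}
  \norm{\mul|_{H^\perp\times H^\perp}}_{\BM{G/H}}&\leq\norm{\mul}_{\BM{G}},\\
  \norm{\mathbf{n}\circ(\Pi\otimes\Pi)}_{\BM{G}}&\leq\norm{\mathbf{n}}_{\BM{H}}.
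\end{align*}
The same holds for weak type.
\end{cor}

\subsection{Discontinuous symbols}
With no regularity at all, the theorem survives for almost every translate.

\begin{cor}
If $\mul$ is a bounded Borel function on $\widehat\Gamma^2$, then
$\norm{\mul_\omega}_{\BM{G}}\leq\norm{\mul}_{\BM{\Gamma}}$ for almost every
$\omega\in\widehat\Gamma^2$. The same holds for weak type.
\end{cor}
\begin{proof}
Take $N$ and $\Phi$ as in Section \ref{sect:main}. Since $U$ is arbitrary in
\eqref{eq:concl}, for fixed $f_1,f_2$ and $\Phi$ the inequality \eqref{eq:good}
holds outside a null set of $\omega$. A single null set serves for all rational
$\lambda$ and all $f_1,f_2$ in a countable subset of $SL^1(G)$ that is dense for
the norm $\norm{f}_1+\norm{\widehat f}_1$. Convergence in this norm implies
convergence in $L^{p_i}$ and uniform convergence of $B_{\mul_\omega}(f_1,f_2)$, so
\eqref{eq:fatou} finishes the proof.
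\end{proof}

It is remarked in \cite{RL} that continuity may also be replaced by
\emph{normalisation}: $(\varphi_j\otimes\varphi_j)*\mul\to\mul$ at every point,
for an approximate identity $\{\varphi_j\}$ of probability densities on
$\widehat\Gamma$. This hypothesis is itself phrased in terms of convolutions, and
to handle it we use random signs, as in \cite[Lemma 3.2 and Proposition 3.3]{RL}.
Parseval's identity takes the place of the discretisation used there. In the weak
case the constant we obtain is not $\mathfrak c$.

\begin{cor}
If $\mul$ is bounded and normalised, then Theorem \ref{thm:main} holds with a
factor $\mathfrak c$ on the right of (1), and a factor
$2\cdot16^{1/p}b_{p_1}b_{p_2}$ on the right of (2).
\end{cor}
\begin{proof}
The symbols $\widetilde\mul=(\varphi_j\otimes\varphi_j)*\mul$ are continuous and
uniformly bounded. By Theorem \ref{thm:main} and \eqref{eq:fatou}, it suffices to
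bound their norms on $\Gamma$. Let $N$ and $\Phi$ be as in Section
\ref{sect:main}, let $\mathrm{d}\nu(\alpha)=\varphi_j(-\alpha)\dd\alpha$, and
write $\alpha F$ for the product of $F$ with the character $\alpha$. For
$F_1,F_2\in SL^1(\Gamma)$, a change of variables gives
\begin{equation}\label{eq:conv}
  \abs{B_{\widetilde\mul}(F_1,F_2)}\leq
  \iint\abs{B_\mul(\alpha F_1,\beta F_2)}\dd\nu(\alpha)\dd\nu(\beta).
\end{equation}
Minkowski's inequality now settles the strong case with $p\geq1$.

For the other cases, let $\{e_k\}$ be an orthonormal basis of $L^2(\nu)$ and put
$F_{i,k}=\int(\alpha F_i)\overline{e_k(\alpha)}\dd\nu(\alpha)\in SL^1(\Gamma)$. By
Parseval's identity, $\sum_k\abs{F_{i,k}}^2=\abs{F_i}^2$. By the Cauchy--Schwarz
inequality and Parseval's identity, the right-hand side of \eqref{eq:conv} is at
most
\[
  S=\Big(\sum_{k,l}\abs{B_\mul(F_{1,k},F_{2,l})}^2\Big)^{1/2}.
\]
By monotone convergence we may restrict $k$ and $l$ to a finite set. Let
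$X=B_\mul(\sum_k\varepsilon_kF_{1,k},\sum_l\varepsilon_l'F_{2,l})$, with
independent random signs. Then \eqref{eq:hyp} and the inequalities of Jensen and
Khintchine give
\begin{equation}\label{eq:random}
  \int_\Gamma\mathbb{E}\,\Phi(\abs{X})\leq
  \big(Nb_{p_1}b_{p_2}\norm{F_1}_{p_1}\norm{F_2}_{p_2}\big)^p .
\end{equation}
At each point of $\Gamma$ we have $\mathbb{E}\abs{X}^2=S^2$. Two applications of
Khintchine's inequality, with Minkowski's inequality in between, give
$\mathbb{E}\abs{X}^p\geq(a_p^2S)^p$ for $p<1$, and $\mathbb{E}\abs{X}^4\leq9S^4$.
The first bound and \eqref{eq:random} prove the strong estimate. The second and
the Paley--Zygmund inequality show that $\mathbb{P}(\abs{X}>\lambda)\geq1/16$
wherever $S>2\lambda$, and then \eqref{eq:random} proves the weak estimate.
\end{proof}

\end{document}
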